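\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CRP}{\texttt{CRP}}
\newcommand{\WH}[2]{\texttt{while}\,(#1)\,\{#2\}}
\newcommand{\flip}[1]{\texttt{flip}(#1)}

\begin{document}

\title{When Do Two Loops Sample Alike?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Deciding Equivalence of Probabilistic Programs without Closed Forms}
\institute{}
\maketitle

\begin{abstract}
We consider probabilistic programs with arbitrarily nested loops that apply polynomial updates to unbounded registers. Their control flow is driven by coins, finite-range variables, and counters that only decrease. We prove that \emph{it is decidable whether two such programs have the same output distribution on every input}, provided the updates are invertible affine maps, or invertible triangular maps, or polynomial maps with a common nondegenerate fixed point. The procedure needs no invariant, no closed form, and no termination assumption. It rests on a gap theorem: two programs that differ at all differ by an explicitly bounded amount. For arbitrary polynomial automorphisms, we obtain decidability when loop iterations are counted. In characteristic two, the problem is undecidable already for affine updates.
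\end{abstract}

\section{Introduction}

A probabilistic program describes a distribution, and very different programs may describe the same one. Whenever a sampler is optimized, a loop is restructured, or an implementation is checked against a reference, one has to know whether this is the case. Testing cannot settle the matter, and neither can agreement of finitely many moments.

For programs over finite data, equivalence is decidable~\cite{MO}. Chen, Katoen, Klinkenberg and Winkler~\cite{CKKW} obtained a decision procedure for unbounded data when one of the two programs is loop-free and the other is an almost-surely terminating loop with a loop-free body. Subsequent work added conditioning~\cite{KBCHK} and invariant synthesis~\cite{Haase,Yang}. Most recently, Ma et al.~\cite{Ma} compare two loops by searching for a rational generating function for each of them.

All of these methods pass through a \emph{closed form} for a loop, and very simple loops have none. Started with $\mathtt x=1$, the loop $\WH{\flip{\frac12}}{\mathtt x:=2\mathtt x}$ has the probability generating function (PGF) $\sum_{i\ge0}2^{-i-1}X^{2^i}$. By Hadamard's gap theorem, the unit circle is a natural boundary of this series. It is therefore not rational, not algebraic, and not even D-finite.

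In this paper, we \emph{decide equivalence of two loopy programs without describing the distribution of either}.

\begin{example}[Random Rescaling]\label{ex:intro}
The programs in Fig.~\ref{fig:intro} repeatedly increment a rational number and rescale it by a random power of two. The first performs a random walk on the exponent, whereas the second first moves up and then moves down. Their updates do not commute, and infinitely many runs of different lengths lead to the same result. The programs are equivalent (Example~\ref{ex:walk}), and they fall within the scope of our decision procedure.
\end{example}

\begin{figure}[t]
\[
\begin{array}{l@{\qquad\quad}l}
\texttt{while}\,(\flip{\frac12})\,\{ & \texttt{while}\,(\flip{\frac12})\,\{\\[2pt]
\quad \mathtt x:=\mathtt x+1; & \quad \mathtt x:=\mathtt x+1;\\[2pt]
\quad \texttt{while}\,(\flip{\frac45})\,\{ & \quad \WH{\flip{\frac12}}{\mathtt x:=2\mathtt x};\\[2pt]
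\qquad \{\mathtt x:=2\mathtt x\}\,[\frac12]\,\{\mathtt x:=\mathtt x/2\}\ \}\ \} & \quad \WH{\flip{\frac12}}{\mathtt x:=\mathtt x/2}\ \}
\end{array}
\]
\caption{Two equivalent programs with nested loops.}\label{fig:intro}
\end{figure}

\paragraph{Approach.}
Given programs $P_1$ and $P_2$, we want to decide
\[
\forall\sigma\colon\quad \sem{P_1}(\sigma)\ \stackrel{?}{=}\ \sem{P_2}(\sigma). \tag{$\star$}
\]
There are three obstacles. (C1)~There are infinitely many inputs $\sigma$. (C2)~The two sides may agree only in the limit of unrolling, so no finite approximation seems conclusive. (C3)~Compositions of polynomial updates have unbounded degree.

For (C1), we record which \emph{map} a run applies to the registers, instead of which value it produces. This turns ($\star$) into finitely many equations $z=0$, where $z$ is the difference of two generating functions of a finite Markov chain whose edges are labelled by maps (Theorem~\ref{thm:reduction}).

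For (C2), we show that a nonzero $z$ cannot be small when the labels are invertible matrices (Theorem~\ref{thm:gap}). Reducing the labels modulo a large prime power turns $z$ into a large matrix $Z$. A theorem of Harris on $p$-adic groups forces the rank of $Z$ to be at least a fixed fraction of its size. A nonzero minor of that size is bounded below because nonzero integers are, and this bounds $z$ from below. Hence a computable amount of unrolling does decide ($\star$).

The lower bound does not depend on the dimension of the matrices. This resolves (C3): we can represent nonlinear updates by their Taylor expansions of arbitrarily high order and still get one bound for all orders.

\paragraph{\bf Contributions.}
\begin{itemize}
\item Equivalence of two programs with nested loops is decidable for \emph{linearizable} and for \emph{anchored} updates, and inequivalent programs are at an explicit positive distance (Theorem~\ref{thm:main}). The first class contains all invertible affine updates. The second contains non-injective ones such as the logistic map.
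\item For arbitrary polynomial automorphisms, equivalence is decidable if every loop iteration is counted, with an explicit bound on the number of iterations to inspect (Theorem~\ref{thm:clocked}).
\item Over $\F_2[\xi,\xi^{-1}]$, equivalence is undecidable for two registers with invertible affine updates (Theorem~\ref{thm:undec}).
\end{itemize}
These results do not subsume the theorem of Chen et al. Their loop may overwrite unbounded variables, and may both increment and test them. We allow neither, but we allow loops on both sides and drop the termination assumption. Our bounds are far too large for direct use, and we have not implemented the procedure.

\paragraph{Organization.}
Sect.~\ref{sec:gf} introduces generating functions over monoids, and Sect.~\ref{sec:lang} our language. Sect.~\ref{sec:sem} translates programs into labelled chains. Sect.~\ref{sec:loops} contains the main results, which Sect.~\ref{sec:cases} illustrates. Related work and open problems follow in Sects.~\ref{sec:related} and~\ref{sec:concl}. Appendix~\ref{app:background} states the external results we use, and Appendix~\ref{app:proofs} gives all proofs.

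\section{Generating Functions over Monoids}\label{sec:gf}

\subsection{The Algebra of Summable Series}

For a countable monoid $S$, let $\ell^1(S)$ be the set of formal sums $z=\sum_{s\in S}z(s)\,s$ with real coefficients and finite norm $\|z\|=\sum_s|z(s)|$. They are multiplied by extending the product of $S$ bilinearly. The finite sums with rational coefficients form the ring $\Q[S]$. Ordinary PGFs are the case $S=\N^d$. A homomorphism $\rho\colon S\to S'$ induces an algebra homomorphism $z\mapsto\sum_s z(s)\rho(s)$, also written $\rho$, with $\|\rho(z)\|\le\|z\|$.

An \emph{update} is a polynomial map $\phi\colon\Q^d\to\Q^d$. We multiply updates in program order, so $\phi\psi$ means ``first $\phi$, then $\psi$''. For a polynomial $q$, let $\phi^*q=q\circ\phi$. Then $(\phi\psi)^*=\phi^*\psi^*$. If $S$ is a monoid of updates and $x\in\Q^d$, we write $x\cdot z$ for the signed measure that gives the point $x'$ the mass $\sum_{\phi(x)=x'}z(\phi)$. The norm of a signed measure is the sum of its absolute masses.

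\begin{lemma}[Separation]\label{lem:sep}
For a countable monoid $S$ of updates and $z\in\ell^1(S)$, we have $\sup_{x\in\N^d}\|x\cdot z\|=\|z\|$.
\end{lemma}

\subsection{Labelled Markov Chains}

\begin{definition}[Labelled Chain]
An \emph{$S$-labelled chain} is a finite directed multigraph in which each edge carries a positive rational probability and a label from $S$. A state without outgoing edges is an \emph{exit}. At every other state the outgoing probabilities sum to $1$. A \emph{denominator} of the chain is an integer $N\ge2$ such that all probabilities lie in $N^{-1}\Z$.
\end{definition}

The probability and the label of a path are the products of those of its edges. For a state $q$ and a set $E$ of exits, let $\mu(q,E)\in\ell^1(S)$ be the sum of probability times label over all paths from $q$ to $E$. A \emph{difference} of the chain is a series
\[
z=\mu(q_1,E)-\mu(q_2,E).
\]
Delete all states from which $E$ is unreachable, and let $A$ be the matrix over $\Q[S]$ whose entries sum probability times label over the remaining edges. Then
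\begin{equation}\label{eq:z}
z=\sum\nolimits_{t\ge0}uA^tv,
\end{equation}
where $v$ is the indicator column of $E$ and $u$ is the difference of the indicator rows of $q_1$ and $q_2$. Let $z_{<T}\in\Q[S]$ be the sum of the terms with $t<T$.

\begin{lemma}[Truncation]\label{lem:trunc}
For a chain with $n$ states and denominator $N$, we have $\|z-z_{<T}\|\le2(1-N^{-n})^{\lfloor T/n\rfloor}$.
\end{lemma}

\section{\CRP: Counter--Register Programs}\label{sec:lang}

\subsection{Program States and Variables}

A program has three kinds of variables: \emph{flags}, each with a finite range; \emph{counters} $\mathtt c_1,\dots,\mathtt c_k$ ranging over $\N$; and \emph{registers} $\mathtt x=(\mathtt x_1,\dots,\mathtt x_d)$ ranging over $\Q$. A state is a triple $(\beta,\gamma,x)$ of valuations of these.

\subsection{Syntax of \CRP}

Programs are generated by
\begin{align*}
P::={}&\texttt{skip}\mid \mathtt b:=j\mid \mathtt c_i\texttt{--}\mid \mathtt x:=\phi(\mathtt x)\mid \{P\}\,[\theta]\,\{P\}\mid P;P\\
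&\mid\texttt{if}\,(g)\,\{P\}\,\texttt{else}\,\{P\}\mid\WH{g}{P}.
\end{align*}
Here $\mathtt b$ is a flag, $j$ is a constant, $\phi$ is an update, and $\theta\in(0,1)$ is rational. A guard $g$ is a Boolean combination of tests $\mathtt b=j$ and $\mathtt c_i<j$. Decrementing $0$ yields $0$. The guard $\flip\theta$ abbreviates a test of an auxiliary flag that is freshly sampled before the test and reset after it. Loops may be nested and need not terminate.

We write $\sem P(\sigma)$ for the usual subdistribution over final states. For two programs over the same variables, put
\[
\dist(P_1,P_2)=\sup\nolimits_{\beta,\ \gamma\in\N^k,\ x\in\N^d}\ \big\|\sem{P_1}(\beta,\gamma,x)-\sem{P_2}(\beta,\gamma,x)\big\|.
\]
The programs are \emph{equivalent} if this distance is $0$.

\subsection{Classes of Updates}

\begin{definition}\label{def:classes}
A finite set $\Phi$ of updates is
\begin{itemize}
\item \emph{linearizable} if some finite-dimensional space $V$ of polynomials contains $x_1,\dots,x_d$ and satisfies $\phi^*V=V$ for all $\phi\in\Phi$;
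\item \emph{anchored} if some $o\in\Q^d$ satisfies $\phi(o)=o$ and $\det D\phi(o)\neq0$ for all $\phi\in\Phi$, where $D\phi$ is the Jacobian matrix;
\item \emph{reversible} if every $\phi\in\Phi$ has a polynomial inverse.
\end{itemize}
\end{definition}

Invertible affine maps are linearizable, with $V$ the polynomials of degree at most one. So are \emph{triangular} maps, whose $i$-th component is $a_ix_i+q_i(x_1,\dots,x_{i-1})$ with $a_i\ne0$. For these, choose positive weights $w_i$ for the $x_i$ such that each $q_i$ occurring in $\Phi$ has weighted degree at most $w_i$, and let $V$ consist of the polynomials of weighted degree at most $\max_iw_i$. Anchored updates need not be injective. For instance, $\mathtt x_1:=\mathtt x_1\mathtt x_2$ and $\mathtt x_2:=\mathtt x_2^2$ are anchored at $(1,1)$.

If $V$ exists, one is found by closing the span of the $x_i$ under the maps $\phi^*$. If $o$ or the inverses exist, they are found by search.

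\section{Interpreting \CRP{} with Labelled Chains}\label{sec:sem}

\subsection{The Net Effect of a Run}

Let $S$ be the monoid generated by the updates under consideration. Since registers are never tested, the sequence of statements executed by a run does not depend on them. Define $\nu_P(\beta,\gamma;\beta',\gamma')\in\ell^1(S)$ by letting its coefficient at $\phi$ be the probability that $P$, started with $(\beta,\gamma)$, terminates with $(\beta',\gamma')$ after executing updates whose product is $\phi$. Then
\begin{equation}\label{eq:sem}
\sem P(\beta,\gamma,x)(\beta',\gamma',\cdot)=x\cdot\nu_P(\beta,\gamma;\beta',\gamma').
\end{equation}
Clearly $\nu_P$ vanishes unless $\gamma'\le\gamma$ componentwise.

\subsection{From Programs to Chains}

Fix $K\ge1$ at least as large as every constant compared with a counter. The \emph{abstraction} of $(\beta,\gamma)$ is $(\beta,\min(\gamma,K))$, and it determines the value of every guard. We build a chain $\mathcal M_P$ labelled by $S\times\N^k$. Its states are pairs of a control location and an abstraction, and its exits are those at the final location.

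The edges follow the atomic steps of $P$. The step $\mathtt x:=\phi(\mathtt x)$ has label $(\phi,0)$. A decrement of a counter $\mathtt c_i$ with abstract value $K$ gives two edges of probability $\frac12$ each:
\begin{itemize}
\item a \emph{stay} edge keeps the value $K$ and has label $(\id,\mathbf e_i)$, where $\mathbf e_i$ is the $i$-th unit vector;
\item a \emph{leave} edge changes the value to $K-1$ and has label $(\id,0)$.
\end{itemize}
All other steps act on the abstraction as they do on states, and have label $(\id,0)$.

For abstractions $a,a'$, let $\mu_P(a,a')$ be the series of paths from the initial location with $a$ to the final location with $a'$. Like the second-order PGFs of~\cite{CKKW}, it accounts for infinitely many inputs at once. Below, $(\cdot)_+$ is the componentwise positive part and $|r|=\sum_ir_i$.

\begin{lemma}[Abstraction]\label{lem:abs}
Let $\gamma'\le\gamma$, and let $a,a'$ be the abstractions of $(\beta,\gamma)$ and $(\beta',\gamma')$. Put $r=(\gamma-K)_+-(\gamma'-K)_+$ and $s=|\{i:\gamma_i\ge K>\gamma'_i\}|$. Then for all $\phi\in S$,
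\[
\mu_P(a,a')(\phi,r)=2^{-|r|-s}\,\nu_P(\beta,\gamma;\beta',\gamma')(\phi).
\]
Every triple $(a,a',r)$ for which the left side is nonzero for some $\phi$ arises in this way.
\end{lemma}

For two programs, we use the same $S$ and $K$ and call the disjoint union of $\mathcal M_{P_1}$ and $\mathcal M_{P_2}$ their \emph{joint chain}. Each of the finitely many series
\[
z_{a,a'}=\mu_{P_1}(a,a')-\mu_{P_2}(a,a')
\]
is a difference of the joint chain.

\begin{theorem}[Reduction]\label{thm:reduction}
$P_1$ and $P_2$ are equivalent iff $z_{a,a'}=0$ for all $a,a'$. In that case they also agree on all rational inputs. Moreover, $\|z_{a,a'}\|\le2^k\,\dist(P_1,P_2)$.
\end{theorem}

\section{Reasoning about Loops}\label{sec:loops}

\subsection{A Gap Theorem}

We first treat labels that are invertible matrices over the $p$-adic integers $\Z_p$.

\begin{theorem}[Gap]\label{thm:gap}
Let $p$ be an odd prime, and let $S\subseteq\GL_e(\Z_p)$ be a countable monoid with at most $m$ residues modulo $p$. If $z$ is a nonzero difference of an $S$-labelled chain with $n$ states and denominator $N$, then
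\[
\|z\|\ \ge\ (2N)^{-nm}.
\]
\end{theorem}

The bound involves neither the dimension $e$ nor the size of the entries of the labels. It therefore suffices to approximate a monoid of updates by matrix monoids of growing dimension, as long as $m$ stays fixed.

\begin{lemma}[Matrix Approximation]\label{lem:rep}
Let $S$ be generated by a linearizable or anchored set of updates. One can compute an odd prime $p$ for which there are homomorphisms $\rho_j\colon S\times\N^k\to\GL_{e_j}(\Z_p)$, $j\ge1$, such that
\begin{enumerate}
\item[(a)] any two distinct elements have distinct images under $\rho_j$ for all large $j$;
\item[(b)] the image of each $\rho_j$ has at most $m$ residues modulo $p$, where $m=p^{(\dim V)^2+k}$ in the linearizable case and $m=p^{d^2+k}$ in the anchored case.
\end{enumerate}
\end{lemma}

\subsection{Deciding Equivalence of Loopy Programs}

Combining the gap with Theorem~\ref{thm:reduction} and Lemma~\ref{lem:trunc} gives our main result.

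\begin{theorem}\label{thm:main}
Let $P_1,P_2$ be \CRP{} programs whose updates together form a linearizable or an anchored set. It is decidable whether $P_1$ and $P_2$ are equivalent. If they are not, then
\[
\dist(P_1,P_2)\ \ge\ 2^{-k}(2N)^{-nm},
\]
where $n$ is the number of states of the joint chain, $N$ is a denominator of it, and $m$ is given by Lemma~\ref{lem:rep}.
\end{theorem}

The algorithm is simple. Put $\delta=(2N)^{-nm}$ and choose $T$ with $2(1-N^{-n})^{\lfloor T/n\rfloor}<\delta/2$. Answer ``equivalent'' iff $\|(z_{a,a'})_{<T}\|<\delta/2$ for all $a,a'$. No $p$-adic computation is involved beyond the choice of $p$.

\subsection{Arbitrary Reversible Updates}

Reversible updates need not be linearizable or anchored. We can handle all of them if the iterations of each loop are visible in the input or the output.

Optionally designate one register as a \emph{clock}, meaning that every update of the two programs either preserves it or increases it by $1$. An edge \emph{ticks} if it is a stay edge or increases the clock. The \emph{degree} of a label $(\phi,r)$ is $|r|$ plus the amount by which $\phi$ increases the clock. Thus the degree of the label of a path is its number of ticking edges.

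\begin{definition}[Clocked Program]
$P$ is \emph{clocked} if every cycle of $\mathcal M_P$ contains a ticking edge.
\end{definition}

This holds if each loop either increases the clock in every iteration or has the form $\WH{\mathtt c_i>0}{\mathtt c_i\texttt{--};\dots}$. For clocked programs, linear algebra replaces the gap.

\begin{lemma}[Division Ring Embedding]\label{lem:skew}
Let $G$ be a group generated by finitely many reversible updates of $\Q^e$. Let $p$ be an odd prime that divides no denominator of a coefficient of the generators or their inverses. Then $\Q[G]$ embeds in the ring of $m'\times m'$ matrices over a division ring, for some $m'\le p^{e^2+2e}$.
\end{lemma}

\begin{theorem}\label{thm:clocked}
Let $P_1,P_2$ be clocked programs with reversible updates whose joint chain has $n$ states. Let $p$ be as in Lemma~\ref{lem:skew} for these updates, $e=d+k$, and $m=p^{e^2+2e}$. Then $P_1$ and $P_2$ are equivalent iff all $z_{a,a'}$ vanish at all labels of degree less than $nm$. In particular, equivalence is decidable.
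\end{theorem}

\subsection{Characteristic Two}

Since registers are never tested, one might expect decidability for any kind of invertible data. This is false. Let registers hold elements of $\F_2[\xi,\xi^{-1}]$, that is, two-way infinite bit strings with finitely many ones. Allow only the affine updates $\mathtt x_j:=\mathtt x_j+1$ and $\mathtt x_j:=\xi^{\pm1}\mathtt x_j$, which flip one bit or shift the string.

\begin{theorem}\label{thm:undec}
Equivalence on all inputs is undecidable for almost-surely terminating programs with two such registers, one loop, and no counters.
\end{theorem}

The reason is that a random bit flip, combined with cancellation between the two programs, acts like a test. The construction adapts an idea of Grabowski~\cite{Grabowski}.

\section{Case Studies}\label{sec:cases}

The identities below are checked by hand. They show which kinds of reasoning the decision procedures subsume.

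\begin{example}[Random Rescaling, Continued]\label{ex:walk}
Let $\phi(x)=2x$. The inner loop on the left of Fig.~\ref{fig:intro} has the series $\frac15(1-\frac25\phi-\frac25\phi^{-1})^{-1}$. The two inner loops on the right have the series $\frac14(1-\frac12\phi)^{-1}(1-\frac12\phi^{-1})^{-1}$. These agree because
\[
(1-\tfrac12\phi)(1-\tfrac12\phi^{-1})=\tfrac54\,(1-\tfrac25\phi-\tfrac25\phi^{-1}).
\]
All updates are invertible and affine, so Theorem~\ref{thm:main} applies. The procedure does not need to be told which loops correspond to each other.
\end{example}

\begin{example}[Chaotic Updates]
Neither $\phi(x)=4x(1-x)$ nor $\psi(x)=x(3-4x)^2$ is injective. They are anchored at $0$, with derivatives $4$ and $9$, so we may take $p=m=5$. The program
\[
\WH{\flip{\tfrac12}}{\mathtt x:=\phi(\mathtt x)};\ \WH{\flip{\tfrac12}}{\mathtt x:=\psi(\mathtt x)}
\]
is equivalent to the one with the two loops exchanged. Indeed, for $x=\sin^2\alpha$ the maps double and triple $\alpha$, so they commute.
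\end{example}

\begin{example}[A Feistel Network]
Let $\phi_\pm(x,y)=(y,\,x+(y\pm1)^3)$ and $\eta(x,y)=(-x,-y)$, and consider
\[
L=\WH{\mathtt c>0}{\mathtt c\texttt{--};\ \{\mathtt x:=\phi_+(\mathtt x)\}\,[\tfrac12]\,\{\mathtt x:=\phi_-(\mathtt x)\}}.
\]
Since $\eta\phi_\pm=\phi_\mp\eta$, applying $\eta$ before $L$ is equivalent to applying it after $L$, for every number of rounds. These updates have no common fixed point, and their compositions have unbounded degree. So Theorem~\ref{thm:main} does not apply, but Theorem~\ref{thm:clocked} does.
\end{example}

The path-tracing program of~\cite{CKKW} and the races of~\cite{Ma} are also \CRP{} programs with affine updates. For them, Theorem~\ref{thm:main} requires neither an invariant for the inner loop nor a template.

\section{Related Work}\label{sec:related}

\paragraph{Generating Functions for Probabilistic Programs.}
The closest work on programs is~\cite{CKKW,Ma}. Chen et al.\ decide equivalence with a loop-free specification by a fixed-point argument. Ma et al.\ give a sound, template-based method for comparing two loops whose input--output generating functions are rational. The works~\cite{KBCHK,Haase,Yang} use closed forms for exact inference. Moment-based methods~\cite{BKS} solve recurrences for each fixed moment of a loop with triangular updates, whereas we compare entire distributions.

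\paragraph{Equivalence of Probabilistic Programs.}
Decidability is known for finite data~\cite{MO} and for straight-line programs over all extensions of a finite field~\cite{BJK}. For recursive programs with an output stream, the problem is equivalent to multiplicity equivalence of context-free grammars~\cite{FJKW}. That problem is open, and our results do not address it.

\paragraph{Automata over Division Rings.}
Harju and Karhum\"aki~\cite{HK} decided equivalence of multitape automata by running Sch\"utzenberger's dimension argument~\cite{Sch} over a division ring; see also~\cite{Worrell}. Theorem~\ref{thm:clocked} follows their scheme, with a completed Weyl algebra in place of series over an ordered group. Passing to a subgroup of finite index that is $p$-adically close to the identity is a known technique~\cite{BL,CX}. The dimension argument requires a grading, so it does not apply to Fig.~\ref{fig:intro}.

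\paragraph{Integrality of Ranks.}
Both ingredients of Theorem~\ref{thm:gap} come from the theory of $L^2$-invariants. Bounding determinants by integrality is L\"uck's argument~\cite{Lueck}. Integrality of limiting ranks in congruence towers is due to Harris~\cite{Harris}, and it underlies the Atiyah conjecture for congruence subgroups, proved by Farkas and Linnell~\cite{FL}. Grabowski~\cite{Grabowski} observed that such properties make the existence of $\ell^2$-kernels decidable, and proved undecidability for products of lamplighter groups; see also~\cite{LU}. What we add is the reduction from program equivalence, the explicit dimension-free gap, and its transfer to monoids of nonlinear, non-injective maps.

\section{Conclusion and Future Work}\label{sec:concl}

Exact equivalence of two probabilistic loops can be decidable even if neither has a closed form, because a nonzero difference cannot be arbitrarily small. We leave three extensions open: registers that are overwritten, one counter that is both incremented and tested, and arbitrary reversible updates without a clock. Two such counters would make the problem undecidable~\cite{Minsky}. It also remains to determine the complexity of the problem and to find a practical algorithm.

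\appendix

\section{Background on $p$-adic Groups and Filtered Rings}\label{app:background}

Fix an odd prime $p$. Let $\Gamma_i$ be the kernel of the reduction $\GL_e(\Z_p)\to\GL_e(\Z/p^i)$. For a subgroup $\Gamma\supseteq\Gamma_1$ of $\GL_e(\Z_p)$, let $\Z_p[[\Gamma]]=\varprojlim_i\Z_p[\Gamma/\Gamma_i]$. The ring $\Z_p[[\Gamma_1]]$ is a Noetherian domain, so every finitely generated module over it has an integer rank.

\begin{theorem}[Harris~\cite{Harris}; see also~\cite{BLLS}]\label{thm:harris}
Let $M$ be a finitely generated $\Z_p[[\Gamma_1]]$-module of rank $\kappa\in\N$, and let $M_{\Gamma_i}=\Z_p\otimes_{\Z_p[[\Gamma_i]]}M$. Then
\[
\lim_{i\to\infty}\frac{\dim_{\Q_p}(\Q_p\otimes_{\Z_p}M_{\Gamma_i})}{[\Gamma_1:\Gamma_i]}=\kappa.
\]
\end{theorem}

We use it in the following form.

\begin{corollary}\label{cor:harris}
Let $[\Gamma:\Gamma_1]=m'$, and let $\mathcal B$ be an $l\times l$ matrix over $\Z[\Gamma]$. Let $c_i$ be the corank of right multiplication by $\mathcal B$ on $\Q[\Gamma/\Gamma_i]^l$. Then $c_i/[\Gamma:\Gamma_i]$ converges to an integer multiple of $1/m'$.
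\end{corollary}

\begin{proof}
The ring $\Z_p[[\Gamma]]$ is a free $\Z_p[[\Gamma_1]]$-module of rank $m'$. So $M=\Z_p[[\Gamma]]^l/\Z_p[[\Gamma]]^l\mathcal B$ is finitely generated over $\Z_p[[\Gamma_1]]$. By right exactness, $M_{\Gamma_i}$ is the cokernel of $\mathcal B$ on $\Z_p[\Gamma/\Gamma_i]^l$. This map has an integer matrix, so $\dim_{\Q_p}(\Q_p\otimes M_{\Gamma_i})=c_i$. Apply Theorem~\ref{thm:harris} and $[\Gamma:\Gamma_i]=m'[\Gamma_1:\Gamma_i]$. \qed
\end{proof}

We also use two standard facts. A complete, separated filtered ring whose associated graded ring is a Noetherian domain is itself a Noetherian domain~\cite{LvO}. A Noetherian domain embeds in a division ring~\cite{MR}.

\section{Proofs Omitted in Main Text}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:sep}}

Clearly $\|x\cdot z\|\le\|z\|$. Given $\varepsilon>0$, choose a finite $F\subseteq S$ with $\sum_{\phi\notin F}|z(\phi)|<\varepsilon$. For each pair of distinct maps in $F$, pick a component in which they differ and form the difference of these components. The product of all these polynomials is nonzero, so it is nonzero at some $x\in\N^d$. The points $\phi(x)$ with $\phi\in F$ are then distinct, and hence $\|x\cdot z\|\ge\|z\|-2\varepsilon$. \qed

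\subsection{Proof of Lemma~\ref{lem:trunc}}

Let $\bar A$ be the real matrix obtained from $A$ by replacing all labels by $1$. From each remaining state, some path of length less than $n$ and probability at least $N^{-n}$ leads to $E$, where it cannot be continued. So the row sums of $\bar A^n$ are at most $1-N^{-n}$, and those of $\bar A^T$ are at most $(1-N^{-n})^{\lfloor T/n\rfloor}$. The $q$-th entry of $\sum_{t\ge T}A^tv$ has norm equal to the probability of reaching $E$ from $q$ in at least $T$ steps. This is at most the $q$-th row sum of $\bar A^T$. The absolute entries of $u$ sum to at most $2$. \qed

\subsection{Proof of Lemma~\ref{lem:abs}}

Take a terminating run from $(\beta,\gamma)$ to $(\beta',\gamma')$ and abstract each of its states. A decrement at a value above $K$ becomes a stay edge, and one at the value $K$ becomes a leave edge. We get a path from $a$ to $a'$ with $r_i$ stay edges for counter $i$ and $s$ leave edges in total. It has the same product of updates as the run, and $2^{-|r|-s}$ times its probability. Distinct runs give distinct paths.

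Conversely, take a path from $a$ to $a'$ with a label $(\phi,r)$, and execute its steps from $(\beta,\gamma)$. Abstract counter values never increase along a path, so there are three cases for counter $i$.
\begin{itemize}
\item If $\gamma_i<K$, the abstract value equals the concrete one throughout.
\item If $\gamma_i'\ge K$, every decrement is a stay edge. There are $r_i=\gamma_i-\gamma_i'$ of them, so each is executed at a value above $K$.
\item If $\gamma_i\ge K>\gamma_i'$, the first $r_i=\gamma_i-K$ decrements are stay edges. The next is a leave edge, executed at the value $K$. From then on the two values agree.
\end{itemize}
In each case the abstract value is always the truncation of the concrete one, and the counter ends at $\gamma_i'$. So all guards are evaluated as on the path, and the path comes from a run. This bijection proves the formula.

For the last claim, take a path from $a=(\beta,\hat\gamma)$ to $a'=(\beta',\hat\gamma')$ with label $(\phi,r)$. Then $\hat\gamma'\le\hat\gamma$, and $r_i>0$ only if $\hat\gamma_i=K$. So $\gamma=\hat\gamma+r$ and $\gamma'=\hat\gamma'$ are as required. \qed

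\subsection{Proof of Theorem~\ref{thm:reduction}}

If all $z_{a,a'}$ vanish, then $\nu_{P_1}=\nu_{P_2}$ by Lemma~\ref{lem:abs}. By~\eqref{eq:sem}, the programs then agree on all states, including those with rational registers.

By~\eqref{eq:sem} and Lemma~\ref{lem:sep}, we have $\|\nu_{P_1}-\nu_{P_2}\|\le\dist(P_1,P_2)$ for each choice of $\beta,\gamma,\beta',\gamma'$. By Lemma~\ref{lem:abs}, the part of $z_{a,a'}$ with second label component $r$ thus has norm at most $2^{-|r|}\dist(P_1,P_2)$. Summing over $r\in\N^k$ gives $\|z_{a,a'}\|\le2^k\dist(P_1,P_2)$. In particular, all $z_{a,a'}$ vanish if the programs are equivalent. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Write $z$ as in~\eqref{eq:z}. Deleting states only decreases $n$, so we may assume that $A$ is an $n\times n$ matrix. The residues of $S$ form a submonoid of the finite group $\GL_e(\F_p)$, hence a subgroup, of some order $m'\le m$. Let $\Gamma$ be its preimage in $\GL_e(\Z_p)$. Then $S\subseteq\Gamma$ and $[\Gamma:\Gamma_1]=m'$.

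\paragraph{Step 1: Finite models.}
Let $h_i=[\Gamma:\Gamma_i]$. For $y\in\ell^1(S)$, define the real $h_i\times h_i$ matrix $R_i(y)$, indexed by $\Gamma/\Gamma_i$, by
\[
R_i(y)_{\alpha,\alpha'}=\sum\nolimits_{s\,:\,\alpha s=\alpha'}y(s).
\]
The map $R_i$ is an algebra homomorphism. Each row and each column of $R_i(y)$ has absolute sum at most $\|y\|$. We apply $R_i$ entrywise to matrices over $\ell^1(S)$. Consider
\[
\mathcal B=\begin{pmatrix}N(I-A)&v\\ u&0\end{pmatrix},\qquad
R_i(\mathcal B)=\begin{pmatrix}L&V\\ U&0\end{pmatrix},\qquad Z_i=R_i(z).
\]
The entries of $\mathcal B$ lie in $\Z[\Gamma]$, so $R_i(\mathcal B)$ is an integer matrix. The matrix $R_i(A)^t$ is nonnegative and has the same row sums as $\bar A^t$. These decay geometrically by the proof of Lemma~\ref{lem:trunc}. So $L$ is invertible, with $L^{-1}=N^{-1}\sum_tR_i(A)^t$, and
\[
UL^{-1}V=Z_i/N.
\]
Let $r_i$ be the rank of $Z_i$. Taking the Schur complement of $L$ shows that $R_i(\mathcal B)$ has corank $h_i-r_i$. By Corollary~\ref{cor:harris}, the limit $\lambda=\lim_i r_i/h_i$ exists and is an integer multiple of $1/m'$.

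\paragraph{Step 2: The rank is large.}
Choose $s\in S$ with $z(s)\ne0$, and let $\zeta_i$ be the sum of $z(s')$ over all $s'\in S\cap s\Gamma_i$. Since $\bigcap_i\Gamma_i$ is trivial and $z$ is summable, $\zeta_i\to z(s)$. Every row of $Z_i$ has an entry equal to $\zeta_i$, so its squared Frobenius norm is at least $h_i\zeta_i^2$. By the bounds on its row and column sums, its operator norm is at most $\|z\|$. It has $r_i$ nonzero singular values, and therefore
\[
h_i\zeta_i^2\le r_i\|z\|^2.
\]
It follows that $\lambda\ge z(s)^2/\|z\|^2>0$. By Step~1, $\lambda\ge1/m'\ge1/m$.

\paragraph{Step 3: A large minor is not small.}
Let $i$ be so large that $r_i>0$, and let $Z'$ be an invertible $r_i\times r_i$ submatrix of $Z_i$. Let $U'$ and $V'$ consist of the corresponding rows of $U$ and columns of $V$. Then
\[
\det\begin{pmatrix}L&V'\\ U'&0\end{pmatrix}=\det L\cdot\det(-Z'/N)
\]
is a nonzero integer, so $|\det Z'|\ge N^{r_i}/|\det L|\ge1/|\det L|$. The absolute value of a determinant is at most the product of the absolute row sums. Thus $|\det L|\le(2N)^{nh_i}$ and $|\det Z'|\le\|z\|^{r_i}$. Together these give
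\[
\|z\|\ge(2N)^{-nh_i/r_i}.
\]
Letting $i\to\infty$ yields $\|z\|\ge(2N)^{-n/\lambda}\ge(2N)^{-nm}$. \qed

\subsection{Proof of Lemma~\ref{lem:rep}}

Represent $r\in\N^k$ by the block-diagonal matrix with blocks $\left(\begin{smallmatrix}1&r_i\\0&1\end{smallmatrix}\right)$. This representation is faithful and has $p^k$ residues modulo $p$. It remains to represent $S$ and to take the direct sum. Let $\Phi$ be the generating set.

\paragraph{Linearizable updates.}
Fix a basis of $V$. Choose an odd prime $p$ such that the matrices of all $\phi^*|_V$ with $\phi\in\Phi$ lie in $\GL_{\dim V}(\Z_p)$. Only finitely many primes fail. For every $j$, use the representation $\phi\mapsto\phi^*|_V$. It is faithful because $V$ contains the coordinates, and it has at most $p^{(\dim V)^2}$ residues.

\paragraph{Anchored updates.}
After conjugating by a translation, we may assume $o=0$. Choose an odd prime $p$ such that each $\phi\in\Phi$ has coefficients in $\Z_p$ and $\det D\phi(0)$ is a unit of $\Z_p$. Both properties, and $\phi(0)=0$, pass to all $\phi\in S$. Put
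\[
\tilde\phi(y)=p^{-1}\phi(py).
\]
The map $\phi\mapsto\tilde\phi$ is an injective homomorphism. It multiplies each term of degree $l\ge1$ by $p^{l-1}$. Hence $\tilde\phi$ has coefficients in $\Z_p$ and no constant term, and $\tilde\phi(y)\equiv D\phi(0)\,y \pmod p$.

So $\tilde\phi^*$ acts on the free $\Z_p$-module $\Z_p[y_1,\dots,y_d]/(y_1,\dots,y_d)^{j+1}$ of finite rank. Take this action as the $j$-th representation. Modulo $p$, it is the substitution by the matrix $D\phi(0)\bmod p\in\GL_d(\F_p)$. Therefore it is invertible over $\Z_p$ and has at most $p^{d^2}$ residues, whatever $j$ is. Once $j$ is at least the degrees of two distinct updates, their actions on $y_1,\dots,y_d$ differ. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $z=z_{a,a'}$ be nonzero, say $z(s)\ne0$. The coefficient of $\rho_j(z)$ at $\rho_j(s)$ is the sum of $z(s')$ over all $s'$ with $\rho_j(s')=\rho_j(s)$. By Lemma~\ref{lem:rep}(a) and dominated convergence, it tends to $z(s)$ as $j\to\infty$. Fix $j$ with $\rho_j(z)\ne0$.

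The series $\rho_j(z)$ is a difference of the joint chain with all labels replaced by their images under $\rho_j$. By Lemma~\ref{lem:rep}(b) and Theorem~\ref{thm:gap},
\[
\|z\|\ge\|\rho_j(z)\|\ge\delta=(2N)^{-nm}.
\]
Theorem~\ref{thm:reduction} now gives the bound on the distance.

Choose $T$ as in Sect.~\ref{sec:loops}, so that $\|z-z_{<T}\|<\delta/2$ by Lemma~\ref{lem:trunc}. If $z=0$, then $\|z_{<T}\|<\delta/2$. If $z\neq0$, then $\|z_{<T}\|>\delta/2$. The rational number $\|z_{<T}\|$ is computed by listing the paths of length less than $T$, composing their updates symbolically, and collecting equal labels. So each equation $z_{a,a'}=0$ is decidable, and by Theorem~\ref{thm:reduction} so is equivalence. \qed

\subsection{Proof of Lemma~\ref{lem:skew}}

\paragraph{A subgroup close to the identity.}
All elements of $G$ have coefficients in $\Z_p$. By the chain rule, $G$ acts on the finite set $(\Z/p^2)^e\times\GL_e(\F_p)$ through $(x,J)\mapsto(\phi(x),D\phi(x)J)$. The stabilizer $G_0$ of $(0,I)$ has index $m'\le p^{2e+e^2}$. For $\phi\in G_0$ we have $\phi(0)\equiv0\pmod{p^2}$ and $D\phi(0)\equiv I\pmod p$. Hence
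\[
\tilde\phi(y):=p^{-1}\phi(py)=y+p\,q_\phi(y)\qquad\text{with } q_\phi\in\Z_p[y]^e.
\]

\paragraph{A Noetherian domain of operators.}
Let $\mathcal O$ be the ring of power series over $\Z_p$ in $y_1,\dots,y_e$ whose coefficients tend to $0$. Let $W$ be the $p$-adic completion of the $e$-th Weyl algebra over $\Z_p$. Its elements are the sums $\sum_{\alpha\in\N^e}a_\alpha\partial^\alpha$ with $a_\alpha\in\mathcal O$ tending to $0$.

The graded ring of $W$ for the $p$-adic filtration is a polynomial ring in one central variable over the Weyl algebra over $\F_p$. This is a Noetherian domain. So $W$ is a Noetherian domain and embeds in a division ring $\mathcal D$, which has characteristic zero.

The ring $W$ acts on $\mathcal O$ by differential operators, and the action is faithful. Indeed, if $\alpha$ has minimal total degree among the indices with $a_\alpha\ne0$, then the operator maps $y^\alpha$ to $\alpha!\,a_\alpha\ne0$.

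\paragraph{The embedding.}
For $\phi\in G_0$, Taylor's formula gives
\[
\tilde\phi^*=\sum\nolimits_\alpha\frac{p^{|\alpha|}}{\alpha!}\,q_\phi^\alpha\,\partial^\alpha .
\]
Since $p$ is odd, the $p$-adic valuation of $p^{|\alpha|}/\alpha!$ is at least $|\alpha|/2$. So $\tilde\phi^*\in W$. By faithfulness, $\phi\mapsto\tilde\phi^*$ is multiplicative as a map to $W$, and it extends to a ring homomorphism $\Q[G_0]\to\mathcal D$.

This homomorphism is injective. Suppose a finite sum $\sum_\phi c_\phi\tilde\phi^*$ is zero. Then $\sum_\phi c_\phi\,q(\tilde\phi(y))=0$ for all rational polynomials $q$ and all $y\in\Z^e$. Choose $y$ such that the finitely many points $\tilde\phi(y)$ are distinct. Then choose $q$ to be $1$ at one of them and $0$ at the others. This shows that each $c_\phi$ is $0$.

Finally, $\Q[G]$ is a free left $\Q[G_0]$-module of rank $m'$. Right multiplication embeds it in the $m'\times m'$ matrices over $\Q[G_0]$, and hence in those over $\mathcal D$. \qed

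\subsection{Proof of Theorem~\ref{thm:clocked}}

Identify the label $(\phi,r)$ with the reversible update $(x,y)\mapsto(\phi(x),y+r)$ of $\Q^{d+k}$. Let $G$ be the group generated by the labels. By Lemma~\ref{lem:skew}, we may regard elements of $\Q[G]$ as $m'\times m'$ matrices over a division ring $\mathcal D$, where $m'\le m$.

Write $z=z_{a,a'}$ as in~\eqref{eq:z}, and split $A=A_0+A_1$, where $A_1$ collects the ticking edges. The programs are clocked, so $A_0^n=0$. Put $C=\sum_{j<n}A_0^j$ and $B=CA_1$. Every path factors uniquely into tick-free paths separated by ticking edges. Hence the part of $z$ of degree $t$ is
\[
z_t=uB^tCv\in\Q[G].
\]
Over $\mathcal D$, the matrix $B$ has at most $nm$ rows and columns. Let $H_t$ be the left $\mathcal D$-span of the rows of $u,uB,\dots,uB^{t-1}$, with $H_0=0$. Then $H_{t+1}=H_1+H_tB$. So the ascending chain $H_0\subseteq H_1\subseteq\cdots$ is constant as soon as two consecutive terms agree. By dimension, $H_t=H_{nm}$ for all $t\ge nm$.

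If $z_t=0$ for all $t<nm$, then $H_{nm}Cv=0$, and so $z_t=0$ for all $t$. The converse is trivial, and each $z_t$ is computable. Theorem~\ref{thm:reduction} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:undec}}

We reduce from halting of deterministic two-counter machines started at $(0,0)$~\cite{Minsky}. An instruction either increments a counter, or tests a counter for zero and decrements it if it is nonzero.

\paragraph{Idempotents.}
Let $f_j$ be the update $\mathtt x_j:=\mathtt x_j+1$, and let $s_j$ be $\mathtt x_j:=\xi\mathtt x_j$. In the rational group ring, put
\[
e_j^\pm=\tfrac12(1\pm f_j),\qquad e^\pm_{j,l}=s_j^{\,l}\,e_j^\pm\,s_j^{-l}\quad(l\in\Z).
\]
The maps $s_j^lf_js_j^{-l}$ flip different bits, so they form a basis of an elementary abelian $2$-group. The $e_{j,l}^\pm$ are therefore commuting idempotents. A product of them is zero iff it contains both $e^+_{j,l}$ and $e^-_{j,l}$ for some $j,l$.

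\paragraph{The programs.}
One flag holds the current instruction, and another holds a sign. To \emph{run} $e_j^+$, apply $f_j$ with probability $\frac12$. To run $e_j^-$, do the same, and reverse the sign whenever $f_j$ is applied.

The program $P_1$ initializes its flags with sign $+$ and runs $e_1^-$ and $e_2^-$. It then enters a loop. In each iteration, with probability $\frac12$ it \emph{aborts}, that is, it sets the sign uniformly at random and leaves the loop. Otherwise it simulates the current instruction.
\begin{itemize}
\item For an increment of counter $j$, it applies $s_j$ and runs $e_j^+$.
\item For a test of counter $j$, it flips a fair coin. It either runs $e_j^-$ and takes the zero branch, or runs $e_j^+$, applies $s_j^{-1}$ and takes the nonzero branch.
\item For the halting instruction, it leaves the loop.
\end{itemize}
At the end it resets all flags except the sign. The program $P_2$ is $P_1$ followed by reversing the sign. Both terminate almost surely.

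\paragraph{Correctness.}
Let $\nu^\pm$ be the series of net effects of the runs of $P_1$ that end with sign $\pm$, and put $z=\nu^+-\nu^-$. The programs are equivalent iff $x\cdot z=0$ for all inputs $x$. Finitely many distinct compositions of our updates have distinct values at $(\xi^M,\xi^M)$ for large $M$. As in Lemma~\ref{lem:sep}, the programs are therefore equivalent iff $z=0$.

Aborted runs contribute equally to $\nu^+$ and $\nu^-$. So $z$ is a sum over the sequences of instructions and branches that lead to the halting instruction. Each sequence contributes a positive multiple of the product of the corresponding $e_j^\pm$ and $s_j^{\pm1}$. Move all shifts to the right in this product. An idempotent $e_j^\pm$ that is run when the net shift of register $j$ is $l$ then becomes $e^\pm_{j,l}$.

Suppose a sequence deviates from the run of the machine, and consider the first deviation. At that point the net shift $l$ of the tested register $j$ equals the value of counter $j$.
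\begin{itemize}
\item If $l>0$ and the zero branch is taken, the product contains $e^-_{j,l}$. It also contains $e^+_{j,l}$, from an earlier increment to the value $l$.
\item If $l=0$ and the nonzero branch is taken, the product contains $e^+_{j,0}$. It also contains $e^-_{j,0}$, from the initialization.
\end{itemize}
In both cases the product is zero. Along the true run, only $e^-_{j,0}$ and $e^+_{j,l}$ with $l>0$ occur, so its product is nonzero. Hence $z\ne0$ iff the machine halts. \qed

\end{document}
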